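\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qetr}{\hfill$\triangle$}

\begin{document}
\title[Cyclic subsets of random samples]{On the largest cyclic subset of a random sample and Sylvester's problem for cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

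\begin{abstract}
We study cyclic (order-type homogeneous) subsets of a sample of $n$ independent uniform points in a convex body $K\subset\R^d$. Let $D=d(d+1)/2$, and let $A(K)$ be the supremum of the affine lengths of convex arcs in $K$. First, we prove that the largest cyclic subset almost surely has $(\alpha_d+o(1))A(K)(n/|K|)^{1/D}$ points, where $\alpha_d>0$ depends only on $d$.

Secondly, we prove that the probability $p_n$ that the whole sample is cyclic satisfies $n^{D-1}p_n^{1/n}\to e^{-1}c_dA(K)^D/|K|$, with an explicit constant $c_d$. In both problems the cyclic sets concentrate along arcs of nearly maximal affine length. This extends planar theorems of Ambrus--B\'ar\'any and B\'ar\'any to all dimensions.

Finally, we solve the variational problem for ellipsoids of even dimension. The limit shapes in the ball are the orthogonal images of the trigonometric moment curve.
\end{abstract}
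\maketitle

\noindent{\small\emph{Key words:} cyclic polytope, order type, Sylvester's problem, Erd\H os--Szekeres problem, affine arclength, total positivity, limit shape}

\smallskip
\noindent{\small\emph{2020 Mathematics Subject Classification:} Primary 60D05, 52A22; Secondary 52C40, 15B48, 53A15}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent 1.1.\ {\bf Cyclic sets.} Let $d\geq2$. A finite subset of $\R^d$ is \emph{cyclic}, or \emph{order-type homogeneous}, if its points can be numbered so that the simplices $(x_{i_0},\dots,x_{i_d})$, $i_0<\dots<i_d$, are nondegenerate and all have the same orientation. The basic examples are the finite subsets of the moment curve $(t,t^2,\dots,t^d)$. A cyclic set with more than $d$ points is the vertex set of a cyclic polytope, and for even $d$ the converse holds \cite{Stu87}. In the plane, cyclic sets are the sets in convex position.

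Cyclic sets are the unavoidable configurations of geometric Ramsey theory. Any $n$ points in general position contain a cyclic subset whose size has the order of the $(d-1)$-fold iterated logarithm of $n$, and this is optimal \cite{Suk14,BMP16}. For $d=2$ this is the Erd\H os--Szekeres theorem.

\medskip
\noindent 1.2.\ {\bf Two problems on random points.} Let $K\subset\R^d$ be a convex body of volume $|K|$. Let $X_n$ consist of the first $n$ terms of a sequence of independent uniform points of $K$. We consider the following problems, for fixed $d$ and $n\to\infty$.
\begin{enumerate}
\item Find the size $L_n(K)$ of a largest cyclic subset of $X_n$, and the shape of such a subset.
\item Find the probability $p_n(K)$ that $X_n$ is cyclic, and the shape of $X_n$ on this event.
\end{enumerate}
The first is the Erd\H os--Szekeres problem for random points. The second reduces to Sylvester's problem when $d=2$. It is also an instance of the question of J.\,Goodman and R.\,Pollack on the probabilities of order types, in which the cyclic type is singled out as the conjectured most probable one. See \cite{BRS92}, where that question is studied numerically for the invariant measure on the Grassmannian.

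\medskip
\noindent 1.3.\ {\bf Previous results.} In the plane both problems are well understood. P.\,Valtr computed $p_n$ for parallelograms and triangles \cite{Val95,Val96}. I.\,B\'ar\'any \cite{Bar99} proved that $n^2p_n(K)^{1/n}\to e^2A^*(K)^3/(4|K|)$, where $A^*(K)$ is the maximal affine perimeter of a convex subset of $K$, and that the maximizer is the limit shape. G.\,Ambrus and I.\,B\'ar\'any \cite{AB09} showed that $\E L_n(K)$ is asymptotic to a universal multiple of $A^*(K)(n/|K|)^{1/3}$, with the same limit shape. E.\,Bates and A.\,Sen \cite{BS26} recently treated longest convex chains for non-uniform planar samples.

For $d\geq3$ much less is known; see the account in \cite{MM24}. For the weaker requirement of convex position, the order of magnitude of the $n$-th root of the probability was found in \cite{Bar01}. Probabilities of individual combinatorial types were computed in \cite{KP25} for $n=d+2$ and special distributions. Ambrus \cite{Amb20} studied a higher order analogue of the first problem for points which are still planar. To our knowledge, neither of the two problems above had been solved for any convex body of dimension $d\geq3$.

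\medskip
\noindent 1.4.\ {\bf Main results.} For $x\in\R^d$ write $\hat x=(1,x)\in\R^{d+1}$. A \emph{convex arc} is a real analytic map $\gamma\colon[a,b]\to\R^d$ such that the numbers
\[
\tau_\gamma(t)=\det\big(\gamma'(t),\dots,\gamma^{(d)}(t)\big),\qquad \det\big(\hat\gamma(t_0),\dots,\hat\gamma(t_d)\big),\quad t_0<\dots<t_d,
\]
are all nonzero and of the same sign. Set
\begin{equation}\label{constants}
D=\frac{d(d+1)}2,\qquad G=\prod_{j=1}^{d-1}j!,\qquad c_d=\frac{e^DG^2}{(d!)^d}.
\end{equation}
The \emph{affine length} of $\gamma$ is $\ell(\gamma)=\int_a^b|\tau_\gamma|^{1/D}dt$, and we define
\[
A(K)=\sup\{\ell(\gamma)\colon \gamma\text{ is a convex arc in }K\}.
\]

The first main result, Theorem \ref{main1}, states that there is a constant $0<\alpha_d\leq c_d^{1/D}$ such that, for every convex body $K\subset\R^d$,
\begin{equation}\label{intro1}
\lim_{n\to\infty}\frac{L_n(K)}{n^{1/D}}=\alpha_d\,\frac{A(K)}{|K|^{1/D}}\qquad\text{almost surely}.
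\end{equation}

The second main result, Theorem \ref{main2}, states that, for every convex body $K\subset\R^d$,
\begin{equation}\label{intro2}
\lim_{n\to\infty}n^{D-1}p_n(K)^{1/n}=\frac{c_d}{e}\cdot\frac{A(K)^D}{|K|}.
\end{equation}
Both theorems also describe the shape: the points of the cyclic set are distributed according to affine arclength along a convex arc of nearly maximal affine length.

The third main result, Theorem \ref{main3}, determines $A(K)$ and all the limit shapes for balls of even dimension, hence for ellipsoids. For $d\geq4$ the limit shape is not unique. For instance, in the unit ball of $\R^4$ we obtain $n^9p_n^{1/n}\to16\,e^9\pi^8$, and the conditioned sample converges to the image of the curve $2^{-1/2}(\cos t,\sin t,\cos2t,\sin2t)$ under a uniformly random orthogonal map.

\begin{rem}
We do not compute $\alpha_d$. The value $\alpha_2=3/2$ is conjectured in \cite{AB09}, in a different normalization. Nor do we compare $p_n(K)$ with the probabilities of other order types.
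\end{rem}

\noindent 1.5.\ {\bf Relations with total positivity.} The planar proofs cut a convex polygon into convex chains lying in triangles. We replace the triangles by simplices, and convexity by total positivity. There are three steps.
\begin{enumerate}
\item The $d$ points on each side of a gap in a cyclic sequence determine a basis of $\R^{d+1}$. A computation in the exterior powers of $\R^{d+1}$ shows that a block of points fits in the gap exactly when its coordinate matrix is totally positive (Proposition \ref{gap}). Hence different gaps can be filled independently.
\item However many gaps there are, all but a bounded number of these bases define small simplices (Lemma \ref{small}).
\item The B\'ezier arcs of the small simplices can be smoothed into one convex arc (Proposition \ref{stab}). This bounds their total contribution by $A(K)$.
\end{enumerate}
The basis attached to two flags is familiar from the theory of positive configurations of flags \cite{FG06}. The passage to increments in Lemma \ref{volume} is Valtr's idea \cite{Val95}. The superadditivity and concentration arguments follow \cite{Ham72,AB09}, and the cutting of a chain into blocks of equal size appears in \cite{Amb20}. For ellipsoids we use the cyclically symmetric point of the positive Grassmannian \cite{Karp19}, together with convexity in logarithmic coordinates as in \cite{Gal14}. A related extremal property of this point in rank two is proved in \cite{Ogr20}.

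\medskip
\noindent 1.6.\ {\bf Plan of the paper.} Section \ref{sec2} treats a single gap. Section \ref{sec3} compares systems of gaps with convex arcs. Formula \eqref{intro1} is proved in Section \ref{sec4}, and formula \eqref{intro2} in Section \ref{sec5}. Section \ref{sec6} is devoted to ellipsoids.

\section{Positive sequences, gaps, and chains}\label{sec2}

\subsection{Notations} Set $k=d+1$, and index the coordinates of $\R^k$ by $0,\dots,d$. A sequence $y_1,\dots,y_n\in\R^k$, $n\geq k$, is \emph{positive} if $\det(y_{i_0},\dots,y_{i_d})>0$ whenever $i_0<\dots<i_d$. A sequence of points $x_i\in\R^d$ is positive if $(\hat x_i)$ is. A convex arc is positive if $\tau_\gamma>0$. We fix a reflection $\rho$ of $\R^d$. A set $X$ with at least $k$ points is cyclic if and only if $X$ or $\rho X$ has a positive ordering. Smaller sets are cyclic by definition.

Positive sequences have the following properties.
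\begin{itemize}
\item[(P1)] By Cramer's rule, any $k+1$ terms satisfy a linear relation, unique up to a factor, whose coefficients are nonzero and alternate in sign. Hence the nonzero values of a linear form on the sequence change sign at most $d$ times.
\item[(P2)] The sequence $(y_1,\dots,y_n)$ is positive if and only if $(y_2,\dots,y_n,(-1)^dy_1)$ is positive.
\item[(P3)] A set of $n$ vectors has at most $n^{d-1}$ positive orderings. Indeed, once the first $d-1$ terms are chosen, $y$ precedes $y'$ if and only if $\det(y_1,\dots,y_{d-1},y,y')>0$.
\end{itemize}

A matrix is \emph{totally positive} if all its minors, of all sizes, are positive. We use two classical facts \cite{Kar68}. By Fekete's criterion, it suffices to check the minors with consecutive rows and consecutive columns. Moreover, $(e^{a_ib_j})$ is totally positive for increasing real sequences $(a_i)$, $(b_j)$. In particular, the matrices $(e^{-(i-j)^2/\sigma})$, $\sigma>0$, are totally positive and tend to the identity as $\sigma\to0$.

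\subsection{The basis of a gap} Let $y_1,\dots,y_n$ be positive, and let $d\leq p\leq n-d$. Consider the \emph{gap} between $y_p$ and $y_{p+1}$, and denote its neighbours by $a_r=y_{p-r}$ and $b_r=y_{p+1+r}$, for $0\leq r\leq d-1$. Set $u_0=a_0$ and $u_d=b_0$. For $0<s<d$, property (P1) gives a vector
\begin{equation}\label{us}
u_s=\sum_{r=0}^s(-1)^r\alpha_{s,r}\,a_r=\sum_{r=0}^{d-s}(-1)^r\beta_{s,r}\,b_r,\qquad \alpha_{s,r},\beta_{s,r}>0.
\end{equation}
Up to positive factors, the vectors $u_s$ depend only on the $2d$ neighbours. They do so continuously, and equivariantly under linear maps of positive determinant.

\begin{prop}\label{gap}
We have $\det(u_0,\dots,u_d)>0$. For $z_1,\dots,z_N\in\R^k$, the sequence
\begin{equation}\label{insert}
y_1,\dots,y_p,\ z_1,\dots,z_N,\ y_{p+1},\dots,y_n
\end{equation}
is positive if and only if the $k\times N$ matrix $C$ of coordinates of $z_1,\dots,z_N$ in the basis $(u_s)$ is totally positive.
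\end{prop}

\begin{proof}
Write $\sim$ for equality up to a positive factor. By \eqref{us}, for $1\leq s\leq d$ we have
\[
u_0\wedge\dots\wedge u_{s-1}\sim a_{s-1}\wedge\dots\wedge a_0,\qquad
u_{d-s+1}\wedge\dots\wedge u_d\sim b_0\wedge\dots\wedge b_{s-1}.
\]
In particular $\det(u_0,\dots,u_d)\sim\det(a_0,b_0,\dots,b_{d-1})>0$. Likewise, the minor of $C$ with rows $s,\dots,s+j-1$ and columns $i_1<\dots<i_j$ is a positive multiple of
\[
\det(a_{s-1},\dots,a_0,z_{i_1},\dots,z_{i_j},b_0,\dots,b_{d-s-j}).
\]
So, if \eqref{insert} is positive, then $C$ is totally positive by Fekete's criterion.

For the converse, consider the sequence and the basis
\[
(w_1,\dots,w_n)=\big(y_{p+1},\dots,y_n,(-1)^dy_1,\dots,(-1)^dy_p\big),\qquad e_s=(-1)^su_{d-s}.
\]
The sequence $(w_i)$ is positive by (P2). By \eqref{us}, for $1\leq s\leq d$,
\[
e_0\wedge\dots\wedge e_{s-1}\sim w_1\wedge\dots\wedge w_s,\qquad
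e_{d-s+1}\wedge\dots\wedge e_d\sim w_{n-s+1}\wedge\dots\wedge w_n.
\]
Let $W$ be the matrix of $(w_i)$ in the basis $(e_s)$. Its minor with rows $s,\dots,s+j-1$ and columns $i_1<\dots<i_j$ is a positive multiple of
\[
\det(w_1,\dots,w_s,w_{i_1},\dots,w_{i_j},w_{n-l+1},\dots,w_n),\qquad l=k-s-j.
\]
This is zero if an index is repeated, and positive otherwise. Let $H$ be a totally positive $n\times n$ matrix. The rows of $W$ are independent, so the Cauchy--Binet formula shows that all minors of $WH$ with consecutive rows are positive. Thus $WH$ is totally positive. Letting $H$ tend to the identity, we see that all minors of $W$ are nonnegative.

For $J\subseteq\{0,\dots,d\}$ put $S=\{s\colon d-s\notin J\}$, and list $u_J$ and $e_S$ by increasing indices. Then $\det(u_J,e_S)=\det(u_0,\dots,u_d)$, because $u_{d-s}$, for $s\in S$, is preceded by exactly $s$ vectors $u_t$ with $t>d-s$. By Laplace expansion, the determinant of $j$ of the vectors $z_i$ followed by $k-j$ of the vectors $w_i$ equals
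\[
\det(u_0,\dots,u_d)\sum_{\#J=j}C_JW_S,
\]
where $C_J$ and $W_S$ are the minors with the indicated rows and the chosen columns. The $W_S$ are nonnegative, and they are not all zero since the chosen $w_i$ are independent. Hence, if $C$ is totally positive, the sequence $(z_1,\dots,z_N,w_1,\dots,w_n)$ is positive. By (P2), so is \eqref{insert}.
\end{proof}

\subsection{Chains and B\'ezier arcs} All simplices $T=(v_0,\dots,v_d)$ in $\R^d$ are nondegenerate and have ordered vertices.

\begin{defn}
A \emph{chain} in $T$ is a sequence of points whose matrix of barycentric coordinates is totally positive. A gap in a positive sequence of points is \emph{finite} if each $u_s$ is a positive multiple of $\hat v_s$ for some $v_s\in\R^d$. We then call $T=(v_0,\dots,v_d)$ the simplex of the gap. The gap is \emph{$\eps$-small} if it is finite and $\operatorname{diam}T\leq\eps$.
\end{defn}

A chain lies in $T$, and its subsequences are chains. By Proposition \ref{gap}, the sequences of points that can be inserted in a finite gap are exactly the chains in its simplex.

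\begin{example}
Let $d=2$. The gap is finite if the ray from $a_1$ through $a_0$ meets the ray from $b_1$ through $b_0$, and $v_1$ is the point of intersection. Chains are the usual convex chains from $v_0$ to $v_2$ in the triangle $T$.\qetr
\end{example}

The \emph{B\'ezier arc} of $T$ is $\beta_T(t)=\sum_{s=0}^d\binom dst^s(1-t)^{d-s}v_s$, $0\leq t\leq1$. For $0<t_1<\dots<t_N<1$ the points $\beta_T(t_i)$ form a chain, since the matrix $\big((t_i/(1-t_i))^s\big)$ is totally positive. The function $\tau_{\beta_T}$ is constant, and $\beta_T^{(j)}(0)$ is $d!/(d-j)!$ times the $j$-th difference of $v_0,\dots,v_j$. Hence $\ell(T):=\ell(\beta_T)$ satisfies
\begin{equation}\label{ellT}
\ell(T)^D=(d!)^{d+1}\,|T|/G.
\end{equation}

\subsection{The volume of the set of chains} For $d=2$ the next computation is the one of \cite{Val95,BRSZ00}.

\begin{lem}\label{volume}
The set of chains of length $N$ in $T$ has volume $\big(\theta_N\,\ell(T)^D/N^D\big)^N$ in $(\R^d)^N$, where $\theta_N$ does not depend on $T$ and $\theta_N\to c_d$ as $N\to\infty$.
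\end{lem}

\begin{proof}
Let $U(a,b)$ be the probability that an $a\times b$ matrix of independent standard exponential variables is totally positive. Then $U(a,b)=U(b,a)$ and $U(1,b)=1$. Dividing each column by its sum produces independent uniform points of a simplex. So the required volume is $|T|^NU(d+1,N)$.

Let $a\geq 1$. Extend a real $a\times N$ matrix $x=(x_{s,i})$ by
\[
x_{0,i}=1,\quad x_{a+1,i}=0\quad(1\leq i\leq N),\qquad x_{s,0}=0,\quad x_{s,N+1}=1\quad(1\leq s\leq a),
\]
and define
\[
C(x)=(x_{s,i}-x_{s+1,i})_{0\leq s\leq a,\,1\leq i\leq N},\qquad E(x)=(x_{s,i}-x_{s,i-1})_{1\leq s\leq a,\,1\leq i\leq N+1}.
\]
Suppose that $C(x)$ is totally positive. Add the columns $(1,0,\dots,0)^{\mathsf T}$ and $(0,\dots,0,1)^{\mathsf T}$, with indices $0$ and $N+1$. The resulting matrix $\tilde C$ has nonnegative minors, and those which use both rows $0$ and $a$ are positive. Consider the minor of $E(x)$ with rows $s_1<\dots<s_j$ and columns $i+1,\dots,i+j$. It equals the determinant with columns $(1,x_{s_1,t},\dots,x_{s_j,t})^{\mathsf T}$, $i\leq t\leq i+j$. Subtract from each row the next one. The new rows are the sums of the rows of $\tilde C$ over the intervals $[0,s_1),[s_1,s_2),\dots,[s_j,a]$. So the determinant is a sum of minors of $\tilde C$, at least one of which uses the rows $0$ and $a$. By Fekete's criterion, $E(x)$ is totally positive.

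The $N\times a$ matrix $x'_{i,s}=1-x_{s,i}$ satisfies $C(x')=E(x)^{\mathsf T}$, and $x''=x$. Hence $C(x)$ is totally positive if and only if $C(x')$ is. The map $x\mapsto x'$ preserves volume, so $(a!)^{-N}U(a+1,N)=(N!)^{-a}U(a,N+1)$. By induction,
\[
U(d+1,N)=\prod_{j=1}^d\frac{(j!)^{N+d-j}}{((N+d-j)!)^j}.
\]
Stirling's formula gives $N^DU(d+1,N)^{1/N}\to e^DG\,d!$. The claim follows from \eqref{ellT} and \eqref{constants}.
\end{proof}

\section{Frames and affine length}\label{sec3}

An affine map $\Phi$ multiplies affine lengths by $|\det\Phi|^{1/D}$, and our main statements are affinely invariant. In the proofs of Sections \ref{sec3}--\ref{sec5} we therefore assume that $|K|=1$ and $0\in\operatorname{int}K$. We write $A=A(K)$, and note that $A(\rho K)=A>0$. Constants may depend on $K$.

\subsection{Frames} An \emph{$m$-frame} is a positive sequence of points divided into consecutive groups $S_0,\dots,S_m$ of $d$ points each. Its $i$-th gap, $1\leq i\leq m$, lies between $S_{i-1}$ and $S_i$. If it is finite, its simplex is denoted by $T_i$. Filling one gap does not change the neighbours of the others. So Proposition \ref{gap}, applied $m$ times, gives the following statement.

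\begin{cor}\label{fill}
Insert a sequence of vectors in each gap of a frame. The result is positive if and only if each inserted sequence has a totally positive matrix in the basis of its gap.\qed
\end{cor}

\begin{lem}\label{small}
For each $\eps>0$ there is an integer $B(\eps)\geq1$ such that, for every $m$ and every $m$-frame in $K$, all but at most $B(\eps)$ gaps are $\eps$-small.
\end{lem}

\begin{proof}
Say that a linear form \emph{cuts} a gap if it takes both a positive and a negative value on its basis. By Corollary \ref{fill}, we may insert in each gap $k$ vectors arbitrarily close to its basis vectors and keep positivity. By (P1), a linear form therefore cuts at most $d$ gaps.

Let $K\subset[-R,R]^d$ and $\delta=\eps/(2\sqrt d)$. Consider the finitely many forms $y\mapsto y_j-cy_0$, with $1\leq j\leq d$, $c\in\delta\Z$ and $|c|\leq R+2\delta$. It suffices to show that a gap cut by none of them is $\eps$-small. Its first basis vector is $\hat x$ with $x\in K$. Choose $c_j<x_j<c_j'$ in $\delta\Z$ with $c_j'-c_j\leq2\delta$. Then every basis vector $y$ of the gap satisfies $c_jy_0\leq y_j\leq c_j'y_0$ for all $j$. Since $y\neq0$, this forces $y_0>0$. So the gap is finite, and its simplex lies in a box with sides at most $2\delta$.
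\end{proof}

\subsection{From arcs to frames} Let $\chi(t)=(t,\dots,t^d)$, and let $T^0$ be the simplex whose B\'ezier arc is $\chi|_{[0,1]}$.

\begin{lem}\label{model}
For small $\delta>0$, the gap between $(\chi(r\delta))_{0\leq r<d}$ and $(\chi(1+r\delta))_{0\leq r<d}$ is finite. Its simplex $T^\delta$ tends to $T^0$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $T^0=(v_0,\dots,v_d)$ and $0<s<d$. The spans of $a_0,\dots,a_s$ and of $b_0,\dots,b_{d-s}$ tend to osculating spaces of $\hat\chi$ at $0$ and $1$. These are spanned by $\hat v_0,\dots,\hat v_s$ and by $\hat v_s,\dots,\hat v_d$, and they meet transversally. Hence suitable nonzero multiples of the $u_s$ tend to the $\hat v_s$; for $s=0,d$ this is obvious. The vector $\hat\chi(1/2)$ has positive coordinates in the basis $(\hat v_s)$, and also in the basis $(u_s)$ by Proposition \ref{gap}. So the multiples are positive for small $\delta$.
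\end{proof}

\begin{lem}\label{approx}
Let $\gamma$ be a positive convex arc in $\operatorname{int}K$, and let $\eps>0$. For some $m$ there is an $m$-frame in $\operatorname{int}K$ whose gaps are all finite, with $T_i\subset\operatorname{int}K$ and $\ell(T_i)>(1-\eps)\ell(\gamma)/m$.
\end{lem}

\begin{proof}
Parametrize $\gamma$ on $[0,\ell(\gamma)]$ so that $\tau_\gamma=1$. Fix a small $\delta$ with $\ell(T^\delta)>(1-\eps/2)\ell(T^0)$. Put $h=\ell(\gamma)/(m+1)$ and $S_i=(\gamma(h(i+r\delta)))_{0\leq r<d}$. For $t=(i-1)h$ define the affine map
\[
\Phi_i(x)=\gamma(t)+\sum_{j=1}^dx_j\,h^j\gamma^{(j)}(t)/j!.
\]
Then $\ell(\Phi_iT^0)=h$. By Taylor's formula, $\Phi_i^{-1}\gamma(t+hs)=\chi(s)+O(h)$, uniformly in $i$ and $s\in[0,2]$. Thus for large $m$ all gaps are finite, and $\Phi_i^{-1}T_i\to T^\delta$ uniformly in $i$. Hence $\ell(T_i)/h\to\ell(T^\delta)/\ell(T^0)$. Moreover $T_i$ has a vertex on $\gamma$ and diameter $O(h)$.
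\end{proof}

\subsection{The volume of the set of positive sequences}\label{secblocks} Let $V_n$ be the volume of the set of positive sequences in $K^n$. Since $|K|=1$, it is nonincreasing in $n$.

Given $m$ and a large $n$, put $N=\lfloor(n-(m+1)d)/m\rfloor$. We read a positive sequence of length $n$ as
\begin{equation}\label{blocks}
S_0,Y_1,S_1,\dots,Y_m,S_m,
\end{equation}
followed by fewer than $m$ further points. Here $(S_i)$ is an $m$-frame, and each \emph{block} $Y_i$ has $N$ points. For a fixed frame, let $w_i$ be the volume of the set of blocks in $K^N$ which fit in the $i$-th gap. By Lemma \ref{volume},
\begin{equation}\label{wi}
w_i\leq V_N,\qquad\text{and}\qquad w_i\leq\big(\theta_N\ell(T_i)^D/N^D\big)^N\quad\text{if the gap is finite}.
\end{equation}
By Fubini's theorem, the positive sequences whose frames lie in a given set $\mathcal F$ have volume at most $\sup_{\mathcal F}w_1\cdots w_m$.

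\begin{prop}\label{first}
\begin{enumerate}
\item There is a constant $C_0$ such that $V_n\leq(C_0/n^D)^n$ for all $n\geq k$.
\item For every positive convex arc $\gamma$ in $K$ we have $\liminf n^DV_n^{1/n}\geq c_d\,\ell(\gamma)^D$.
\item The number $A(K)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $B=B(1)$ and $m=2B$. At least $B$ gaps are $1$-small. Use the second bound of \eqref{wi} for $B$ such gaps, and the first bound for the others. This gives $V_n\leq(C_1/N^D)^{BN}V_N^B$. Put $\varphi_n=D\log n+n^{-1}\log V_n$. Since $0\leq n-2BN=O(1)$, we obtain $\varphi_n\leq C_2+\frac12\max(\varphi_N,0)$ for large $n$. By induction, $\varphi_n$ is bounded above.

(2) After an arbitrarily small contraction, we may assume that $\gamma\subset\operatorname{int}K$. The conditions of Lemma \ref{approx} are open, so they hold on a set of $m$-frames of volume $v>0$. For $n=mN+(m+1)d$, Corollary \ref{fill} and Lemma \ref{volume} give
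\[
V_n\geq v\,\Big(\theta_N\,\frac{(1-\eps)^D\ell(\gamma)^D}{(mN)^D}\Big)^{mN}.
\]
Other values of $n$ are covered by monotonicity. Let $n\to\infty$, and then $\eps\to0$.

(3) Apply (1) and (2) to $K$ and to $\rho K$.
\end{proof}

\subsection{From frames to arcs} For a signed measure $\mu$, let $\|\mu\|$ be the supremum of $\int f\,d\mu$ over the $1$-Lipschitz functions with $|f|\leq1$. This norm metrizes weak convergence of probability measures, and $\dist$ refers to it. The uniform probability measure on a finite set $Y$ is denoted by $\mu_Y$.

For a convex arc $\gamma$, let $\lambda_\gamma$ be the image of $|\tau_\gamma|^{1/D}dt$ under $\gamma$, and put $\nu_\gamma=\lambda_\gamma/\ell(\gamma)$.

\begin{defn}
The set $\M(K)$ of \emph{limit shapes} consists of the weak limits of sequences $\nu_{\gamma_j}$, where the $\gamma_j$ are convex arcs in $K$ with $\ell(\gamma_j)\to A(K)$.
\end{defn}

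By compactness, $\M(K)$ is nonempty, and $\dist(\nu_\gamma,\M(K))\to0$ uniformly over convex arcs $\gamma$ in $K$ as $\ell(\gamma)\to A(K)$.

\begin{prop}\label{stab}
There is a function $\omega$, with $\omega(\eps)\to0$ as $\eps\to0$, which has the following property for all small $\eps>0$. Let $I$ be a set of $\eps$-small gaps of an $m$-frame in $K$. Put $\ell_i=\ell(T_i)$ for $i\in I$, and $\ell_i=0$ for $i\notin I$. Then
\begin{equation}\label{sumell}
\sum_{i=1}^m\ell_i\leq A+\omega(\eps).
\end{equation}
Suppose moreover that $\sum_{i=1}^m|\ell_i-A/m|\leq\eps$. If $\mu_1,\dots,\mu_m$ are probability measures, with $\mu_i$ supported in $T_i$ for $i\in I$, then
\begin{equation}\label{close}
\dist\Big(\frac1m\sum_{i=1}^m\mu_i,\ \M(K)\Big)\leq\omega(\eps).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $I\neq\emptyset$. Each $T_i$, $i\in I$, has a vertex in $K$, so it lies in $K'=(1+C\eps)K$ for a constant $C$. On $J=\bigcup_{i\in I}(i,i+1)$ define $\beta(s)=\beta_{T_i}(s-i)$ for $i<s<i+1$. By Corollary \ref{fill}, $\det(\hat\beta(s_0),\dots,\hat\beta(s_d))>0$ for all $s_0<\dots<s_d$ in $J$.

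Let $\phi_\sigma$ be the centred Gaussian density of variance $\sigma$. For $t\in[1,m+1]$ put
\[
\Gamma(t)=\int_J\phi_\sigma(t-s)\hat\beta(s)\,ds,\qquad\hat\gamma(t)=\Gamma(t)/\Gamma_0(t).
\]
The curve $\gamma$ is analytic. It lies in $K'$, since its points are averages of points of $K'$. By multilinearity,
\[
\det\big(\Gamma(t_0),\dots,\Gamma(t_d)\big)=\int_{s_0<\dots<s_d}\det\big(\phi_\sigma(t_a-s_b)\big)\,\det\big(\hat\beta(s_0),\dots,\hat\beta(s_d)\big)\,ds_0\cdots ds_d,
\]
which is positive for $t_0<\dots<t_d$. The same formula holds for $\det(\Gamma,\Gamma',\dots,\Gamma^{(d)})=\Gamma_0^k\tau_\gamma$, with the first determinant under the integral replaced by
\[
\det\big(\phi_\sigma^{(a)}(t-s_b)\big)=\prod_b\phi_\sigma(t-s_b)\prod_{a<b}\frac{s_b-s_a}\sigma>0.
\]
So $\gamma$ is a convex arc. As $\sigma\to0$, it tends to $\beta$ with all derivatives, uniformly on compact subsets of $J$.

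Let $\lambda=\sum_{i\in I}\lambda_{\beta_{T_i}}$, a measure of mass $\sum\ell_i$. Take a large compact subset of $J$ and then a small $\sigma$. The corresponding part $\lambda'$ of $\lambda_\gamma$ satisfies $\lambda'\leq\lambda_\gamma$ and $\|\lambda'-\lambda\|\leq\eps$. Hence
\[
\sum\ell_i\leq\ell(\gamma)+\eps\leq A(K')+\eps=A+O(\eps),
\]
which proves \eqref{sumell}.

Under the additional hypothesis, $\sum\ell_i\geq A-\eps$. Then $\ell(\gamma)=A+O(\eps)$, and $\lambda_\gamma-\lambda'$ has mass $O(\eps)$. We also have
\[
\Big\|\lambda-\sum\ell_i\mu_i\Big\|\leq\eps\sum\ell_i,\qquad\Big\|\sum\ell_i\mu_i-\frac Am\sum\mu_i\Big\|\leq\eps.
\]
Therefore $\|\nu_\gamma-\frac1m\sum\mu_i\|=O(\eps)$. Contracting $\gamma$ into $K$ changes $\ell(\gamma)$ and $\nu_\gamma$ by $O(\eps)$. None of the implied constants depends on the frame or on $m$, so \eqref{close} follows.
\end{proof}

\section{The largest cyclic subset}\label{sec4}

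\begin{thm}\label{main1}
For each $d\geq2$ there is a constant $0<\alpha_d\leq c_d^{1/D}$ such that the following holds almost surely, for every convex body $K\subset\R^d$.
\begin{enumerate}
\item We have $n^{-1/D}L_n(K)\to\alpha_dA(K)|K|^{-1/D}$.
\item If $Q_n\subseteq X_n$ are cyclic and $\#Q_n/L_n(K)\to1$, then $\dist(\mu_{Q_n},\M(K))\to0$.
\end{enumerate}
Moreover, $n^{-1/D}\E L_n(K)$ has the limit given in (1).
\end{thm}

We first study the longest chain in one simplex.

\subsection{The Poisson model} Consider a Poisson process of intensity $t$ in $\R^d$. By affine invariance and \eqref{ellT}, the expected length of the longest chain in $T$ formed by its points equals $f(t^{1/D}\ell(T))$, where $f$ is a positive nondecreasing function depending only on $d$.

\begin{lem}\label{poisson}
As $x\to\infty$, the ratio $f(x)/x$ tends to $\alpha_d:=\sup_xf(x)/x$, and $0<\alpha_d\leq c_d^{1/D}$.
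\end{lem}

\begin{proof}
Consider the $m$-frame $S_i=(\chi(i+r\delta))_{0\leq r<d}$, with $\delta$ small. A change of parameter $s\mapsto a+hs$ on $\chi$ is induced by an affine map of determinant $h^D$. So, by Lemma \ref{model}, $\ell(T_i)=\ell(T^\delta)$ for all $i$, and the $1$-frame $(S_0,S_m)$ has a simplex $T$ with $\ell(T)=m\,\ell(T^{\delta/m})$. By Corollary \ref{fill}, applied to both frames, a concatenation of chains in $T_1,\dots,T_m$ is a chain in $T$. Hence
\[
m\,f\big(t^{1/D}\ell(T^\delta)\big)\leq f\big(m\,t^{1/D}\ell(T^{\delta/m})\big).
\]
Since $\ell(T^{\delta/m})/\ell(T^\delta)\to1$ as $\delta\to0$, we get $mf(x)\leq f(mx')$ for all $x<x'$ and all $m$. By monotonicity, $\liminf_{y\to\infty}f(y)/y\geq f(x)/x'$. This proves the convergence.

By Lemma \ref{volume}, the expected number of chains of length $j$ is $(\theta_jx^D/j^D)^j$, where $x=t^{1/D}\ell(T)$. Thus $f(x)\leq\sum_{j\geq1}\min\{1,(\theta_jx^D/j^D)^j\}\leq(c_d^{1/D}+o(1))x$.
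\end{proof}

\subsection{Concentration} We use the following inequality \cite{BLM00}. Fix a property of finite sets which is inherited by subsets, and let $Z$ be the largest size of a subset with this property in a sample of independent points. Then
\begin{equation}\label{blm}
\Pb\big(|Z-\E Z|\geq t\big)\leq2\exp\Big(-\frac{t^2}{2\E Z+t}\Big),\qquad t>0.
\end{equation}
It applies to $L_n(K)$, and to the length $Z_n(T)$ of the longest chain in $T$ formed by points of $X_n$.

\begin{lem}\label{conc}
\begin{enumerate}
\item For a fixed simplex $T\subset K$, almost surely $n^{-1/D}Z_n(T)\to\alpha_d\ell(T)$.
\item Almost surely, $n^{-1/D}Z_n(T)\leq\alpha_d\ell(T)+o(1)$, uniformly over the simplices $T$ of all $1$-small gaps whose $2d$ neighbours belong to $X_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix any simplex $T$ and put $z_n=\E Z_n(T)$. The sequence $z_n$ is nondecreasing. Passing to a random subsample shows that $z_n/n$ is nonincreasing. Hence $|z_j-z_n|\leq z_n|j-n|/n$ for all $j\geq0$. If $P$ is a Poisson variable of mean $n$, it follows that $|\E z_P-z_n|\leq z_n/\sqrt n$. Moreover,
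\[
\E z_P\leq f\big(n^{1/D}\ell(T)\big)\leq\alpha_d\,\ell(T)\,n^{1/D},
\]
with equality in the first place if $T\subset K$. Now (1) follows from Lemma \ref{poisson}, inequality \eqref{blm} and the Borel--Cantelli lemma.

Let $\delta>0$. The numbers $\ell(T)$ with $\operatorname{diam}T\leq1$ are bounded. So there is $c>0$ such that, for large $n$ and all such $T$,
\[
\Pb\big(Z_n(T)+2d>(\alpha_d\ell(T)+\delta)n^{1/D}\big)\leq2e^{-cn^{1/D}}.
\]
Fix the indices of the $2d$ neighbours, and condition on these points. Then $T$ is fixed, and the longest chain among the other points is distributed as $Z_{n-2d}(T)$. There are at most $n^{2d}$ choices of indices, and $\sum_nn^{2d}e^{-cn^{1/D}}<\infty$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{main1}} Let $\gamma$ be a positive convex arc in $\operatorname{int}K$, and take the frame of Lemma \ref{approx}. By Corollary \ref{fill}, $L_n(K)\geq\sum_iZ_n(T_i)$. Lemma \ref{conc}(1) gives $\liminf n^{-1/D}L_n(K)\geq(1-\eps)\alpha_d\ell(\gamma)$ almost surely. Arcs of the opposite sign are treated by applying $\rho$. Hence the lower limit is at least $\alpha_dA$.

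We now work on the almost sure event where this bound holds, and where Lemma \ref{conc}(2) holds for $X_n$ and for $\rho X_n$. Let $Q_n\subseteq X_n$ be cyclic, with $\#Q_n\to\infty$. Treating the two signs separately, we may assume that $Q_n$ is positively ordered. Fix a small $\eps'\leq1$, put $B=B(\eps')$, and fix $m>B$. Divide $Q_n$ as in \eqref{blocks}, with blocks of size $N=\#Q_n/m+O(1)$. Let $I$ be the set of $\eps'$-small gaps, so that $\#I\geq m-B$. For $i\in I$ the block $Y_i$ is a chain in $T_i$, and hence
\begin{equation}\label{eachblock}
\frac{\#Q_n}{m\,n^{1/D}}\leq\alpha_d\,\ell_i+o(1),\qquad i\in I.
\end{equation}
Summing over $I$ and using \eqref{sumell}, we find
\[
\limsup_{n\to\infty}\frac{\#Q_n}{n^{1/D}}\leq\frac m{m-B}\,\alpha_d\big(A+\omega(\eps')\big).
\]
Let $m\to\infty$ and then $\eps'\to0$. This proves (1).

If $\#Q_n/L_n(K)\to1$, then \eqref{eachblock} reads $\ell_i\geq A/m-o(1)$ for $i\in I$. Therefore
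\[
\sum_{i=1}^m\Big|\ell_i-\frac Am\Big|=\sum_{i=1}^m\ell_i-A+2\sum_{i=1}^m\Big(\frac Am-\ell_i\Big)_+\leq\omega(\eps')+\frac{2AB}m+o(1).
\]
Given $\eps>0$, choose $\eps'\leq\eps$ and then $m$ so that the right-hand side is eventually below $\eps$. Since $\|\mu_{Q_n}-\frac1m\sum\mu_{Y_i}\|\to0$, formula \eqref{close} gives $\limsup\dist(\mu_{Q_n},\M(K))\leq\omega(\eps)$. This proves (2).

Finally, (1) implies $\E L_n(K)\to\infty$. By \eqref{blm}, $L_n(K)/\E L_n(K)\to1$ in probability, and the last assertion follows from (1).\qed

\section{Sylvester's problem for cyclic sets}\label{sec5}

\begin{thm}\label{main2}
Let $K\subset\R^d$, $d\geq2$, be a convex body. Then
\[
\lim_{n\to\infty}n^{D-1}p_n(K)^{1/n}=\frac{c_d}e\cdot\frac{A(K)^D}{|K|}.
\]
Moreover, for every $\eta>0$ there is $c>0$ such that, for all large $n$,
\[
\Pb\big(\dist(\mu_{X_n},\M(K))>\eta\ \big|\ X_n\text{ is cyclic}\big)\leq e^{-cn}.
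\]
\end{thm}

\subsection{The upper bound} Let $V_n(\eta)$ be the volume of the set of positive sequences $X\in K^n$ with $\dist(\mu_X,\M(K))>\eta$.

\begin{lem}\label{upper}
We have $\limsup n^DV_n^{1/n}\leq c_dA^D$. For $\eta>0$ we have $\limsup n^DV_n(\eta)^{1/n}<c_dA^D$.
\end{lem}

\begin{proof}
Fix a small $\eps'$, put $B=B(\eps')$, and fix $m>B$. For each $m$-frame in $K$, let $I$ consist of the first $m-B$ of its $\eps'$-small gaps. Put $z_i=m\ell_i/A$ for $i\in I$, and $\psi(z)=z-1-\log z\geq0$. For $\xi\geq0$, let $\mathcal F_\xi$ be the set of frames with $\frac1m\sum_{i\in I}\psi(z_i)\geq\xi$. On $\mathcal F_\xi$, inequality \eqref{sumell} gives
\[
\frac1m\sum_{i\in I}\log z_i\leq\frac1m\sum_{i\in I}(z_i-1)-\xi\leq\frac{\omega(\eps')}A+\frac Bm-\xi.
\]
Let $W_n(\xi)$ be the volume of the set of positive sequences in $K^n$ with frame in $\mathcal F_\xi$. By \eqref{wi} and Proposition \ref{first}(1),
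\[
W_n(\xi)\leq\theta_N^{N(m-B)}\,C_0^{NB}\,N^{-DNm}\,\sup_{\mathcal F_\xi}\prod_{i\in I}\ell_i^{DN}.
\]
Since $n=mN+O(1)$, it follows that
\begin{equation}\label{rate}
\limsup_{n\to\infty}n^DW_n(\xi)^{1/n}\leq(c_dA^D)^{1-B/m}(C_0m^D)^{B/m}\exp\Big(D\Big(\frac{\omega(\eps')}A+\frac Bm-\xi\Big)\Big).
\end{equation}
As $m\to\infty$ and then $\eps'\to0$, the right-hand side tends to $c_dA^De^{-D\xi}$. Since $W_n(0)=V_n$, the first claim follows.

Given $\eta$, fix a small $\eps$ with $\omega(\eps)<\eta/2$. Take $\eps'\leq\eps$, and $m$ so large that $B/m\leq\eps/(2A)$. For large $n$, the blocks of a sequence counted by $V_n(\eta)$ satisfy $\dist(\frac1m\sum\mu_{Y_i},\M(K))>\eta/2$. By Proposition \ref{stab}, its frame has $\sum_{i=1}^m|\ell_i-A/m|>\eps$, and so
\[
\frac1m\sum_{i\in I}|z_i-1|>\frac\eps{2A}.
\]
We have $\psi(z)\geq\psi(1+|z-1|)$, and $x\mapsto\psi(1+x)$ is convex and increasing on $[0,\infty)$ and vanishes at $0$. By Jensen's inequality, the frame lies in $\mathcal F_\xi$ with $\xi=\psi(1+\eps/(2A))>0$. This number does not depend on $\eps'$ or $m$, so the second claim also follows from \eqref{rate}.
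\end{proof}

\subsection{Proof of Theorem \ref{main2}} Let $V_n'$ and $V_n'(\eta)$ be the corresponding volumes for $\rho K$. By Proposition \ref{first}(2) and Lemma \ref{upper}, applied to $K$ and $\rho K$, we have $n^D(V_n+V_n')^{1/n}\to c_dA^D$. Summing over orderings and using (P3), we get
\[
\frac{n!\,(V_n+V_n')}{2n^{d-1}}\leq p_n(K)\leq n!\,(V_n+V_n').
\]
Since $(n!)^{1/n}\sim n/e$, the first assertion follows. We have $\M(\rho K)=\rho\M(K)$, so the conditional probability in the theorem is at most $2n^{d-1}(V_n(\eta)+V_n'(\eta))/(V_n+V_n')$. By Lemma \ref{upper}, this is exponentially small.\qed

\begin{example}
For $d=2$ we have $c_2/e=e^2/4$, which is the constant of \cite{Bar99}. For $d=3$ the theorem reads $n^5p_n(K)^{1/n}\to e^5A(K)^6/(54|K|)$.\qetr
\end{example}

\section{Ellipsoids of even dimension}\label{sec6}

Let $d=2r$, let $\mathbb B\subset\R^d$ be the unit ball, and consider the trigonometric moment curve
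\[
\zeta(t)=r^{-1/2}(\cos t,\sin t,\dots,\cos rt,\sin rt),\qquad0\leq t\leq2\pi,
\]
which lies on the unit sphere. Vandermonde's formula gives
\[
\tau_\zeta=r^{-r}\prod_{j=1}^rj^3\prod_{1\leq i<j\leq r}(j^2-i^2)^2=d^{-d/2}\,G\,d!.
\]
A nonzero trigonometric polynomial of degree at most $r$ has at most $d$ zeros in a period. So every proper subarc of $\zeta$ is a positive convex arc. We define $\ell(\zeta)$ and $\nu_\zeta$ by the same formulas as for convex arcs.

\begin{thm}\label{main3}
For even $d$ we have
\[
A(\mathbb B)^D=\ell(\zeta)^D=(2\pi)^Dd^{-d/2}\prod_{j=1}^dj!,
\]
and $\M(\mathbb B)$ is the $O(d)$-orbit of $\nu_\zeta$.
\end{thm}

\subsection{Regular polygons} Let $N\geq2k$, and index positive sequences $y=(y_0,\dots,y_{N-1})$ by $\Z/N$. Let $p(y)=(p_I)\in\bigwedge^k\R^N$ be the vector of maximal minors, and let $|p(y)|$ be its Euclidean norm. Since $d$ is even, the cyclic shift of $y$ permutes the $p_I$ without signs. Put
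\[
I_0=\{0,\dots,d\},\qquad g_I(y)=\prod_{s\in\Z/N}p_{I+s}^{1/N},\qquad y_s^*=\hat\zeta(2\pi s/N),\qquad R(y)=\frac{g_{I_0}(y)}{g_{I_0}(y^*)}.
\]

We use a standard fact about the positive Grassmannian. There is a family of $k(N-k)+1$ coordinates $p_I$, containing all the $p_{I_0+s}$, with two properties. It maps the cone $\{p(y)\colon y\text{ positive}\}$ bijectively onto the positive orthant, and every $p_I$ is a Laurent polynomial in it with nonnegative coefficients. These coordinates correspond to the initial minors of a totally positive matrix \cite{FZ00}, and form a cluster of the Grassmannian \cite{Sco06}; for the positivity of the coefficients see also \cite{LS15}.

\begin{lem}\label{convex}
On positive sequences, each of the functions $g_I/g_{I_0}$ and $|p|/g_{I_0}$ attains its minimum at $y^*$. Along any minimizing sequence for $|p|/g_{I_0}$, the vectors $p/|p|$ tend to $p(y^*)/|p(y^*)|$.
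\end{lem}

\begin{proof}
Let $F$ be the logarithm of one of these functions. It depends only on the row space of $y$, and it is invariant under the shift. The row space $V$ of $y^*$ is fixed by the shift, and its complexification is spanned by the characters $s\mapsto e^{2\pi\sqrt{-1}\,as/N}$, $|a|\leq r$. So the shift has no common eigenvalue on $V$ and $\R^N/V$. Hence it does not have the eigenvalue $1$ on the tangent space $\operatorname{Hom}(V,\R^N/V)$ of the Grassmannian. The differential of $F$ at $V$ is invariant, and therefore zero.

In the logarithms of the coordinates above, $\log g_{I_0}$ is linear. The functions $\log p_I$ and $\log|p|^2$ are logarithms of positive combinations of exponentials of linear forms, so they are convex. Thus $F$ is convex, and its critical point is a minimum. The sum $|p|^2$ contains the square of every coordinate. Hence $\log(|p|/g_{I_0})$ is strictly convex modulo the direction $(1,\dots,1)$, which rescales $p$. A minimizing sequence of a strictly convex function which attains its minimum converges to the minimizer.
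\end{proof}

\begin{lem}\label{ballpoly}
Let $x_0,\dots,x_{N-1}\in\mathbb B$ be positive, and let $y_s=\hat x_s$. Then $R(y)\leq1$. If $R\to1$ along a sequence of such configurations, with $N$ fixed, then every limit configuration is an orthogonal image of $(\zeta(2\pi s/N))_s$.
\end{lem}

\begin{proof}
Let $\bar x$ and $\Sigma$ be the mean and the covariance matrix of the points $x_s$. By the Cauchy--Binet formula, $|p(y)|^2=N^k\det\Sigma$. We have $\operatorname{tr}\Sigma\leq1-|\bar x|^2$. Hence $\det\Sigma\leq d^{-d}$, with equality exactly when $\bar x=0$ and $\Sigma=\mathrm{Id}/d$. Equality holds for $y^*$. By Lemma \ref{convex},
\[
R(y)\leq|p(y)|/|p(y^*)|\leq1.
\]
If $R\to1$, both inequalities become equalities in the limit, so $p(y)\to p(y^*)$ by Lemma \ref{convex}. A limit configuration is therefore an affine image of the regular one. Both have mean $0$ and covariance $\mathrm{Id}/d$, so the affine map is orthogonal.
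\end{proof}

\subsection{Proof of Theorem \ref{main3}} Let $\gamma$ be a convex arc in $\mathbb B$. We may assume that it is positive, and parametrized on $[0,2\pi]$ with constant $\tau_\gamma=(\ell(\gamma)/2\pi)^D$. Put $h=2\pi/N$ and $y_s=\hat\gamma(sh)$, $0\leq s<N$. Taking successive differences, we find $p_{I_0+s}=h^D\tau_\gamma(1+o(1))$, uniformly for $0\leq s<N-d$. The remaining $d$ minors $p_{I_0+s}$ are analytic functions of $h$ near $0$, positive for small $h>0$, so their logarithms are $O(\log N)$. The same estimates apply to $y^*$. Hence
\begin{equation}\label{Rlimit}
\lim_{N\to\infty}R(y)=\big(\ell(\gamma)/\ell(\zeta)\big)^D.
\end{equation}

Fix $M\geq2k$, and take $N=Mq$ and $I=\{0,q,\dots,dq\}$. For $0\leq a<q$, let $y^{(a)}=(y_{a+qs})_{0\leq s<M}$. Then $g_I(y)$ is the geometric mean of the numbers $g_{I_0}(y^{(a)})$. Likewise, $g_I(y^*)$ is the value of $g_{I_0}$ on the regular sequence of length $M$. By Lemma \ref{convex},
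\[
R(y)\leq\frac{g_I(y)}{g_I(y^*)}=\prod_{a=0}^{q-1}R(y^{(a)})^{1/q}.
\]
Let $q\to\infty$. By \eqref{Rlimit} and Lemma \ref{ballpoly},
\begin{equation}\label{coarse}
\Big(\frac{\ell(\gamma)}{\ell(\zeta)}\Big)^D\leq\max_{0\leq t\leq2\pi/M}R\Big(\big(\hat\gamma(t+2\pi s/M)\big)_{0\leq s<M}\Big)\leq1.
\end{equation}
Together with the proper subarcs of $\zeta$ and their orthogonal images, this shows that $A(\mathbb B)=\ell(\zeta)$ and that $\M(\mathbb B)$ contains the orbit of $\nu_\zeta$.

Conversely, let $\nu_{\gamma_j}\to\nu$ and $\ell(\gamma_j)\to\ell(\zeta)$. After passing to a subsequence and reflecting, we may assume that the $\gamma_j$ are positive. Let $P_j$ be an $M$-point set attaining the maximum in \eqref{coarse} for $\gamma_j$. By Lemma \ref{ballpoly}, a subsequence of $(P_j)$ tends to an orthogonal image of the regular configuration. Each coordinate of a convex arc takes each value at most $d$ times, so $\gamma_j$ has Euclidean length at most $2d^2$. The measure $\nu_{\gamma_j}$ is the image of the uniform measure on $[0,2\pi]$, and hence $\|\nu_{\gamma_j}-\mu_{P_j}\|\leq2d^2/M$. The same bound holds for $\zeta$. Thus $\nu$ is within $4d^2/M$ of the orbit of $\nu_\zeta$. Since $M$ is arbitrary and the orbit is compact, $\nu$ belongs to it.\qed

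\begin{cor}
Let $d=2r$. For every ellipsoid $K\subset\R^d$,
\[
\lim_{n\to\infty}n^{D-1}p_n(K)^{1/n}=\frac{(2\pi)^De^{D-1}G^3\,r!}{(\pi d)^r\,(d!)^{d-1}}.
\]
For $K=\mathbb B$, the measure $\mu_{X_n}$, conditioned on $X_n$ being cyclic, converges in distribution to the image of $\nu_\zeta$ under a Haar distributed element of $O(d)$.
\end{cor}

\begin{proof}
Combine Theorems \ref{main2} and \ref{main3} with $|\mathbb B|=\pi^r/r!$. Every limit of the conditional laws is $O(d)$-invariant and is supported on the orbit of $\nu_\zeta$, which determines it.
\end{proof}

\begin{example}
The limit equals $2\pi^2e^2$ for $d=2$, and $16\pi^8e^9$ for $d=4$.\qetr
\end{example}

\begin{rem}
In the plane, ellipses maximize the limits \eqref{intro1} and \eqref{intro2}, by the affine isoperimetric inequality. This fails in every even dimension $d\geq4$. Indeed, the convex hull of $\zeta$ is a convex body strictly contained in $\mathbb B$, and by Theorem \ref{main3} it has the same value of $A$.
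\end{rem}

\end{document}
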